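\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Sd}{\mathbb S^{d-1}}
\newcommand{\K}{\mathcal K}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\bQ}{\mathbb Q}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{The cells of a Poisson hyperplane mosaic\\ via Kolmogorov's zero--one law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reitzner and Schneider proved, under two assumptions on the directional distribution, that almost surely the cells of a stationary Poisson hyperplane mosaic approximate every convex body up to translation and realize every combinatorial type of simple polytope infinitely often. We give a short proof that uses no correlation estimates and no ergodic theory. A hyperplane comes close to only finitely many of the points $(n,n^2,\dots,n^d)$. Seeing a given pattern near infinitely many of these points is therefore a tail event, and Kolmogorov's zero--one law applies. Only one of the two assumptions is needed.
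\end{abstract}

\section{Introduction}

Let $\eta$ be a stationary Poisson hyperplane process in $\R^d$, with intensity measure
\begin{equation}\label{eq:intensity}
\Theta(A)=\gamma\int_{\Sd}\int_{\R}\mathbf 1_A(u^\perp+\tau u)\,d\tau\,\varphi(du).
\end{equation}
Here $\gamma>0$, and the \emph{directional distribution} $\varphi$ is an even probability measure on $\Sd$. We regard $\eta$ as a random \emph{configuration}, that is, a set of hyperplanes of which only finitely many meet any bounded set. The space of configurations carries the $\sigma$-algebra generated by the counts in Borel sets of hyperplanes. We write $[B]$ for the set of hyperplanes meeting a set $B$.

The \emph{cells} of $\eta$ are the closures of the components of $\R^d\setminus\bigcup_{H\in\eta}H$. Let $\K$ be the space of nonempty compact convex sets with the Hausdorff metric. Fix a continuous, translation covariant center function $c:\K\to\R^d$ with $c(K)\in K$, and put $\K_0=\{K\in\K:c(K)=0\}$. The distribution of the \emph{typical cell} is the probability measure $\bQ$ on $\K_0$ defined by
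\begin{equation}\label{eq:typical}
\bE\,\#\{\text{cells belonging to }A\}
=\gamma'\int_{\K_0}\int_{\R^d}\mathbf 1_A(K+x)\,dx\,\bQ(dK)
\end{equation}
for Borel sets $A\subset\K$, where $\gamma'>0$ is a constant. It is defined whenever $\varphi$ is not concentrated on a great subsphere; see \cite[Sections 4.1 and 10.3]{SW}.

\begin{theorem}
Assume that
\begin{quote}
{\rm (A)} the support of $\varphi$ is $\Sd$.
\end{quote}
Then the following hold.
\begin{enumerate}
\item[\rm(i)] Almost surely, the translates of the cells are dense in $\K$.
\item[\rm(ii)] Almost surely, for every simple $d$-polytope $P$, infinitely many cells are combinatorially isomorphic to $P$.
\item[\rm(iii)] The support of $\bQ$ is $\K_0$.
\end{enumerate}
\end{theorem}

\paragraph{Previous results.}
These statements are Theorems 1--3 of Reitzner and Schneider \cite{RS}. For (i) and (ii) they assume in addition that
\begin{quote}
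(B) $\varphi$ vanishes on every great subsphere.
\end{quote}
It is easy to produce a desired cell with positive probability. The difficulty is to pass to probability one: hyperplanes are unbounded, so distant parts of the mosaic are dependent. I know of two earlier ways to do this.

In \cite{RS}, the authors construct a sequence of ``disentangled'' translates of a polytope, estimate the pairwise correlations of the associated events, and apply the Erd\H os--R\'enyi extension of the Borel--Cantelli lemma.

Schneider \cite{S} instead uses the theorem that under (B) the mosaic is mixing, hence ergodic \cite[Theorem 10.5.3]{SW}. He reports that a referee of \cite{RS} had suggested ergodicity as a route to a shorter proof. With the multiparameter ergodic theorem he strengthens (ii), under (A) and (B), to occurrence with positive density. For (i) and (ii) alone, ergodicity suffices without the ergodic theorem. This route still needs the decay of correlations, now inside the mixing theorem, and its extension from local events to all events.

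\paragraph{What is new.}
Lemma~\ref{lem:rec} below replaces this whole step by the fact that a nonconstant polynomial tends to infinity in absolute value. We never estimate a correlation or the measure of the hyperplanes meeting two distant sets. Apart from the defining properties of a stationary Poisson process, the only probabilistic tool is Kolmogorov's zero--one law: if $\xi_0,\xi_1,\dots$ are independent random elements, then every event in $\bigcap_k\sigma(\xi_k,\xi_{k+1},\dots)$ has probability $0$ or $1$.

Assumption (B) plays no role in the proof. As a result, (iii) becomes a corollary of (i). The contribution is the simpler proof rather than the removal of (B), which is to be expected from the result of Br\"au and Heinrich \cite{BH} that all stationary Poisson cylinder models are weakly mixing. We do not reprove Schneider's positive density refinement.

The event of positive probability in Section~\ref{sec:proof} is essentially that of \cite{RS}. The idea of applying a zero--one law to asymptotic properties of a Poisson line mosaic appears, for example, in \cite{KGMY}. It does not apply directly to the event ``infinitely many cells have a given shape'', because a single hyperplane can alter infinitely many cells. The new step is to look only at places chosen so that each hyperplane affects finitely many of them.

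\section{Every possible local pattern recurs}

Put $x_n=(n,n^2,\dots,n^d)$ for $n=1,2,\dots$.

\begin{lemma}\label{lem:rec}
Let $B$ be a closed ball, and let $E$ be a measurable set of configurations such that membership in $E$ depends only on the hyperplanes meeting $B$. If $\bP(\eta\in E)>0$, then almost surely $\eta-x_n\in E$ for infinitely many $n$.
\end{lemma}

\begin{proof}
Let $T$ be the set of configurations $\omega$ with $\omega-x_n\in E$ for infinitely many $n$. By stationarity,
\[
\bP(\eta\in T)=\lim_{N\to\infty}\bP(\eta-x_n\in E\text{ for some }n\ge N)\ge\bP(\eta\in E)>0 .
\]

The distance from $x_n$ to a hyperplane $u^\perp+\tau u$ is
\[
|u_1n+u_2n^2+\dots+u_dn^d-\tau|,
\]
which tends to infinity because $u\neq0$. So each hyperplane meets only finitely many of the balls $B+x_n$. Hence deleting finitely many hyperplanes from a configuration does not affect its membership in $T$.

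For $k=0,1,\dots$, let $\eta_k$ consist of the hyperplanes of $\eta$ whose distance from the origin lies in $[k,k+1)$. The $\eta_k$ are independent, being restrictions of a Poisson process to disjoint sets. Each of them is finite, so
\[
\{\eta\in T\}=\{\eta_k\cup\eta_{k+1}\cup\dots\in T\}\qquad\text{for every }k.
\]
By Kolmogorov's law this event has probability $0$ or $1$, and we have excluded $0$.
\end{proof}

\section{Proof of the theorem}\label{sec:proof}

For $b=(b_1,\dots,b_m)\in(\R^d)^m$, put
\[
P(b)=\{x\in\R^d:\langle b_j,x\rangle\le1\text{ for }j=1,\dots,m\}.
\]
Like the earlier proofs, we use the following standard fact about moving the facets of a polytope. For completeness, it is proved in the appendix.

\begin{lemma}\label{lem:pert}
Let $P=P(a)$ be a $d$-polytope, described with one inequality for each facet, and let $\varepsilon>0$. For all $b$ sufficiently close to $a$, the set $P(b)$ is a $d$-polytope that is within Hausdorff distance $\varepsilon$ of $P$ and, if $P$ is simple, is combinatorially isomorphic to $P$.
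\end{lemma}

\begin{proof}[Proof of the theorem]
Fix a $d$-polytope $P$ and $\varepsilon>0$. Call a polytope \emph{good} if it has a translate within Hausdorff distance $\varepsilon$ of $P$ and, if $P$ is simple, is combinatorially isomorphic to $P$. We claim that almost surely infinitely many cells are good.

After a translation, $0$ is an interior point of $P$, so $P=P(a)$ with one inequality for each facet. Let $B$ be a closed ball containing the $\varepsilon$-neighborhood of $P$. The hyperplanes missing the origin are parametrized homeomorphically by $H(v)=\{x:\langle v,x\rangle=1\}$, $v\ne0$. Choose pairwise disjoint open neighborhoods $U_j\subset[B]$ of the facet hyperplanes $H(a_j)$, consisting of hyperplanes that miss the origin. Take them so small that the conclusion of Lemma~\ref{lem:pert} holds whenever $H(b_j)\in U_j$ for all $j$.

Let $E$ be the set of configurations with exactly one hyperplane in each $U_j$ and no other hyperplane meeting $B$. By \eqref{eq:intensity} and (A), nonempty open sets of hyperplanes have positive measure, so
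\[
\bP(\eta\in E)=e^{-\Theta([B])}\prod_{j=1}^m\Theta(U_j)>0 .
\]
For a configuration in $E$, the hyperplanes $H(b_j)\in U_j$ bound the good polytope $P(b)\subset B$. No other hyperplane of the configuration meets this polytope, so it is a cell. By Lemma~\ref{lem:rec}, almost surely infinitely many of the balls $B+x_n$ contain a good cell of $\eta$. Since $|x_n|\to\infty$, this proves the claim.

(i) Apply the claim to all $d$-polytopes with rational vertices and all rational $\varepsilon>0$. These are countably many choices, and these polytopes are dense in $\K$.

(ii) Apply the claim, with $\varepsilon=1$, to one representative of each of the countably many combinatorial types of simple $d$-polytopes.

(iii) Let $U\subset\K_0$ be nonempty and relatively open. The set $A=\{K\in\K:K-c(K)\in U\}$ is nonempty, open and translation invariant. By (i), it almost surely contains a cell. If $\bQ(U)$ were $0$, then by \eqref{eq:typical} it would almost surely contain none. Hence $\bQ(U)>0$.
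\end{proof}

\paragraph{Remark.}
Assumption (A) is also necessary for (i). Suppose that $u\in\Sd$ is not in the support of $\varphi$. Since the support is closed and symmetric, there is $\theta\in(0,1)$ such that almost surely all unit normals $v$ of hyperplanes of $\eta$ satisfy $|\langle u,v\rangle|\le\theta$. A translated cell that contains the ball of radius $r$ about the origin then also contains the point $ru/\theta$. So translated cells cannot converge to the unit ball.

\section*{Appendix: proof of Lemma~\ref{lem:pert}}

Put $g_b(x)=\max_j\langle b_j,x\rangle$, so that $P(b)=\{g_b\le1\}$. Choose $R$ with $|x|\le R$ on $P$. By homogeneity, $g_a(x)\ge|x|/R$ for all $x$. If $0<s<1$ and $|b_j-a_j|\le s/R$ for all $j$, then $|g_b-g_a|\le s\,g_a$, and so
\begin{equation}\label{eq:sandwich}
(1+s)^{-1}P\subset P(b)\subset(1-s)^{-1}P .
\end{equation}
This gives the first assertion.

Now let $P$ be simple. Call $I\subset\{1,\dots,m\}$ \emph{$b$-active} if some point $x$ satisfies
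\begin{equation}\label{eq:active}
\langle b_j,x\rangle=1\quad(j\in I),\qquad \langle b_j,x\rangle<1\quad(j\notin I).
\end{equation}
The $b$-active sets, ordered by reverse inclusion, represent the nonempty faces of $P(b)$. As there are finitely many sets $I$, it suffices to show for each of them that, for $b$ near $a$, it is $b$-active if and only if it is $a$-active.

Suppose that $I$ is $a$-active, with witness $x$. Since $P$ is simple, the vectors $a_j$, $j\in I$, are among the $d$ facet normals at some vertex, so they are linearly independent. The equations in \eqref{eq:active} therefore keep a solution near $x$ when their coefficients or right-hand sides are changed slightly, and the strict inequalities persist. Changing the coefficients shows that $I$ is $b$-active for all $b$ near $a$. Lowering some right-hand sides shows that every subset of $I$ is $a$-active.

Conversely, suppose that $I$ is $b$-active along a sequence $b\to a$. By \eqref{eq:sandwich}, the witnesses have an accumulation point $x\in P$, and $\langle a_j,x\rangle=1$ for $j\in I$. Thus $I$ is a subset of an $a$-active set, and so is $a$-active. \qed

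\begin{thebibliography}{9}

\bibitem{BH} C. Br\"au and L. Heinrich, \emph{Mixing properties of stationary Poisson cylinder models}, Preprint 03/2016, Institut f\"ur Mathematik, Universit\"at Augsburg, 2016.

\bibitem{KGMY} A. Kanel-Belov, M. Golafshan, S. Malev and R. Yavich, \emph{On the distribution function of area and perimeter for planar Poisson line process}, arXiv:2205.05151 (2022).

\bibitem{RS} M. Reitzner and R. Schneider, \emph{On the cells in a stationary Poisson hyperplane mosaic}, arXiv:1609.04230 (2016).

\bibitem{S} R. Schneider, \emph{The polytopes in a Poisson hyperplane tessellation}, Proc. Amer. Math. Soc. \textbf{149} (2021), 3105--3111; arXiv:1804.05622.

\bibitem{SW} R. Schneider and W. Weil, \emph{Stochastic and Integral Geometry}, Springer, Berlin, 2008.

\end{thebibliography}
\end{document}
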